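\documentclass[nofootinbib,prd,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\dd}{{\rm d}}
\newcommand{\Mirr}{M_{\rm irr}}

\begin{document}

\title{Exact optimization of a Penrose process: maximum work from a Kerr black hole in finitely many steps and in finite time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The work that a rotating black hole can deliver in finite time has been estimated by identifying the least dissipative process with a geodesic of Weinhold's metric. We show that this geodesic is the longest smooth stable process between its end points, and we find the shortest process. We then solve the underlying optimization problem for every initial spin, without assuming slow driving. If the hole exchanges energy at $N$ fixed angular velocities, in any order or simultaneously, the maximum work is $M_i-\Mirr\exp[\ell^2/(2N+2\nu)]$, where $\ell$ is a lemniscatic length and $1\le\nu\le3$. The optimal velocities are unique and follow from an algebraic recursion. This connects the known $9.7\%$ limit for one superradiant mode with the reversible $29.3\%$. If the duration is limited instead, we obtain the maximum work and a protocol attaining it in terms of elliptic integrals, for any ratio of duration to relaxation time. Finally, we find the sharp work bound in the presence of a heat reservoir. It shows that the relative losses do not vanish for astrophysical masses.
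\end{abstract}

\maketitle

\section{Introduction}

A Kerr black hole stores part of its mass as rotational energy. Particles \cite{Penrose}, superradiant waves \cite{BCP} and magnetic fields \cite{BZ} can all carry this energy away. Whatever the mechanism, the mass cannot fall below the initial irreducible mass $\Mirr$ \cite{Chris}, so that an extremal hole yields at most $29.3\%$ of its mass. This value belongs to a reversible process, in which the device receiving the energy corotates with the horizon at every instant. A real device has finitely many settings and finite time. Finite-time thermodynamics asks how much these restrictions cost \cite{CA,SB,Nulton}.

Bravetti, Gruber and Lopez-Monsalvo posed this question for black holes \cite{BGL,Gruber}. They used the horse-carrot theorem, which relates the dissipation of a slow process to its length $L_U$ in Weinhold's metric, and took a geodesic as the optimal Penrose process. For a hole in contact with a reservoir at temperature $T_0$ they proposed the maximum work
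\beq\label{BGLwork}
W=-\Delta M+T_0\Delta S-L_U^2\,\frac{\epsilon}{\tau}\,,
\eeq
where $\tau$ is the duration and $\epsilon\ll\tau$ is a relaxation time. The geodesic prescription has since been extended to other processes, metrics and black holes \cite{Avramov,Vetsov}. The Hessian metrics of Kerr are Lorentzian, however, and this is known to obscure their statistical meaning \cite{ABP,Ong}. None of these works shows that a geodesic minimizes the dissipation.

Sharper information is available for a single stage of extraction. Heller found numerically that a gradual exchange with one particle removes at most $9.7\%$ of the mass, and that a second stage removes a further $3.9\%$ \cite{Heller}. Herdeiro, Radu and Santos obtained $9.73\%$ for one superradiant mode from the analytic model of \cite{HR}, and about $10\%$ from nonlinear hairy solutions \cite{HRS}, consistently with simulations \cite{EP}. Evolutions with several modes have been studied \cite{FPW}, but we know of no determination of the optimum beyond one mode.

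In this work we determine the optimal processes and prove their global optimality. We first solve the variational problem of \cite{BGL} as it stands. The geodesic turns out to maximize the length, and in the example of \cite{BGL} the true minimum of $L_U^2$ is about $7.4$ times smaller. We then compute the dissipation directly from the conservation laws. This gives the exact maximum work with $N$ frequencies, Eq.~\eqref{WN}, a two-sided horse-carrot theorem valid for every $N$, Eq.~\eqref{HC}, and the exact maximum work for every duration, Eq.~\eqref{Wtau}. With a reservoir, Eq.~\eqref{Wres} replaces \eqref{BGLwork}. As in \cite{BGL}, the hole is described throughout by the Kerr equation of state.

Section~\ref{sec:ftt} defines the processes over which we optimize. Section~\ref{sec:opt} contains the optimal processes and the proofs. Section~\ref{sec:work} turns to work and efficiencies, and Section~\ref{sec:disc} discusses the scope of the results.

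\section{Finite-time thermodynamics and horse-carrot processes}\label{sec:ftt}

In a horse-carrot process a system is led along a path by successive contacts with reservoirs. For a stable system and a large number $n$ of contacts, the least entropy production is asymptotic to $L_S^2/2n$, with $L_S$ the Ruppeiner length of the path \cite{Nulton}. For slow continuous driving, $1/2n$ is replaced by $\epsilon/\tau$ \cite{SB}. We now formulate both problems for a black hole without taking these limits.

We use the normalization of \cite{BGL}, in which
\beq
S=2M^2\big(1+\sqrt{1-j^2}\big)\,,\qquad j=J/M^2\,.
\eeq
It is convenient to introduce $x=2J/S$, so that $j=2x/(1+x^2)$ and extremality is $|x|=1$. Then
\beq\label{eos}
M^2=\frac{S(1+x^2)}{4}\,,\quad \Omega=\frac{x}{2M}\,,\quad T=\frac{1-x^2}{8M}\,,
\eeq
and $\dd M=T\dd S+\Omega\,\dd J$. We shall also use
\beq\label{ids}
S\Omega^2=\frac{x^2}{1+x^2}\,,\qquad 4\Omega\,(M-\Omega J)=j\,.
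\eeq
A \emph{process} is an absolutely continuous curve $(S(t),J(t))$, $0\le t\le\tau$, with $|x|\le1$ and $\dot S\ge0$. Subscripts $i$ and $f$ mark its ends. We take $0<j_i\le1$ and write $\Mirr=\sqrt{S_i}/2$.

Although Kerr is thermally unstable, its moment of inertia $(\partial J/\partial\Omega)_S=4M^3$ is positive. It can therefore equilibrate with a flywheel, and flywheels will be our carrots. A \emph{channel} with angular velocity $\omega_\alpha$ exerts a torque $K_\alpha(t)$ that pulls $\Omega$ towards $\omega_\alpha$:
\beq\label{channels}
\dot J=\sum_\alpha K_\alpha\,,\quad \dot M=\sum_\alpha\omega_\alpha K_\alpha\,,\quad(\omega_\alpha-\Omega)K_\alpha\ge0\,.
\eeq
A bosonic wave mode is such a channel, with $\omega_\alpha$ its frequency divided by its azimuthal number \cite{BCP}. So is a force-free flux tube, with $\omega_\alpha$ the angular velocity of its field lines \cite{BZ}. Without a heat reservoir, the work delivered is $W=M_i-M_f$.

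In an \emph{$N$-frequency process} there are finitely many channels, the $\omega_\alpha$ are constant, and they take at most $N$ positive values. The torques are arbitrary integrable functions obeying \eqref{channels}. Thus channels may act together, be revisited, or return energy to the hole.

In a \emph{finite-time process} the $\omega_\alpha$ may vary freely, but the coupling is limited. A linear torque $K=\gamma(\omega-\Omega)$ relaxes small departures from corotation in a time $4M^3/\gamma$. To say that the relaxation time is at least $\epsilon$, we require $|K_\alpha|\le\gamma_\alpha|\omega_\alpha-\Omega|$ with $\sum\gamma_\alpha\le4M^3/\epsilon$. The first law and the Cauchy--Schwarz inequality then give
\[
T\dot S=\sum_\alpha(\omega_\alpha-\Omega)K_\alpha\ge\frac{\epsilon\,\dot J^2}{4M^3}\,,
\]
that is,
\beq\label{friction}
S(1-x^4)\,\dot S\ge8\epsilon\,\dot J^2\,.
\eeq
One linear channel with $\gamma=4M^3/\epsilon$ gives equality. The duration will enter only through
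\beq
\theta=\tau/2\epsilon\,.
\eeq
If $\epsilon$ varies in time, the results hold with $\theta=\int\dd t/2\epsilon$, which is the thermodynamic time of \cite{Diosi} up to normalization.

\section{Thermodynamic geometry and optimal Penrose processes}\label{sec:opt}

\subsection{Geodesics and shortest processes}

From $M-\Omega J=\frac12\sqrt{S-S^2\Omega^2}$ one finds Weinhold's metric in the form
\beq
\dd s_W^2=4M^3\big[\dd\Omega^2-(\dd S^{-1/2})^2\big]=-\dd u\,\dd v\,,
\eeq
where
\beq\label{uv}
2u^{-2}=S^{-1/2}+\Omega\,,\qquad 2v^{-2}=S^{-1/2}-\Omega\,.
\eeq
These are the null versions of the flat coordinates of \cite{ABP}; see also \cite{Ong}. The processes admitted in \cite{BGL} obey the area law and are stable in the sense that they are spacelike. We include null pieces as a limiting case. Fix end points with $J_f\ge0$, $S_f\ge S_i$ and $v_f<v_i$.

Along a smooth spacelike curve, $\dd u$ and $\dd v$ keep opposite, constant signs. The Cauchy--Schwarz inequality gives
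\beq
L_U=\int\sqrt{|\dd u|\,|\dd v|}\le\sqrt{|\Delta u\,\Delta v|}\,,
\eeq
with equality for the straight line. The geodesic is therefore the \emph{longest} such process.

The area law keeps the length away from zero. By \eqref{uv}, $S^{-1/2}=u^{-2}+v^{-2}$. Wherever $\dd v<0$, the condition $\dd S\ge0$ implies $\dd u\ge(u/v)^3|\dd v|$, and so $\dd s_W\ge(u/v)^{3/2}|\dd v|$. Moreover $(v/u)^2=v^2/\sqrt S-1\le v^2/\sqrt{S_i}-1$. Every value between $v_i$ and $v_f$ must be crossed downwards, whence
\beq\label{Lmin}
L_U\ge L_{\min}=\int_{v_f}^{v_i}\Big(\frac{v^2}{\sqrt{S_i}}-1\Big)^{-3/4}\dd v\,.
\eeq
Equality holds for the process that follows the isentrope $S=S_i$ until $v=v_f$, and then the null line $v=v_f$ until $u=u_f$. Along both legs $x$ decreases, so they stay in the Kerr domain. Leaving the isentrope slightly earlier makes the second leg spacelike at arbitrarily small cost.

The example of \cite{BGL} joins an extremal hole to a Schwarzschild hole with $M_f=(1+\sqrt2)M_i/2$. Here $v_i^2=2v_f^2=4(1+\sqrt2)M_i$, and
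\beq
L_{\min}^2\simeq0.112\,M_i\,,\qquad L^2_{\rm geodesic}\simeq0.828\,M_i\,.
\eeq
This solves the problem of least length. It also exposes a weakness of that problem, since the null leg changes $J$ at no cost. From now on we compute the entropy production itself.

\subsection{Exact dissipation in one step}

Let $A$ and $B$ be states with $\Omega_A>\Omega_B\ge0$, and suppose that
\beq\label{Hmono}
M_B-\Omega_BJ_B\ge M_A-\Omega_BJ_A\,.
\eeq
For $\Omega_B>0$ put $y=2M_A\Omega_B<x_A\le1$. Multiplying \eqref{Hmono} by $4\Omega_B$ and using \eqref{ids}, we get $j_B\ge2y-j_Ay^2$. Equivalently $1-j_Aj_B\le(1-j_Ay)^2$, so that $y\le j_B/(1+\sqrt{1-j_Aj_B})$. Since $M_B/M_A=x_B/y$,
\beq\label{massratio}
\frac{M_B}{M_A}\ge\frac{1+\sqrt{1-j_Aj_B}}{1+\sqrt{1-j_B^2}}\,.
\eeq
For $\Omega_B=0$ this is just \eqref{Hmono}. In terms of the entropy the result is symmetric in the two spins:
\beq\label{step}
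\ln(S_B/S_A)\ge D(j_A,j_B)\,,
\eeq
\beq
D(a,b)=\ln\frac{(1+\sqrt{1-ab})^2}{(1+\sqrt{1-a^2})(1+\sqrt{1-b^2})}\,.
\eeq
Equality holds exactly when it holds in \eqref{Hmono}.

Any target $0\le j_B<j_A$ can be reached with equality by a single channel, with
\beq\label{omegastep}
\omega=\frac{j_B}{2M_A(1+\sqrt{1-j_Aj_B})}\,.
\eeq
To see this, lower $J$ along the line of constant $M-\omega J$. There $z=2M\omega<1$ and $\dd j/\dd J=(1-jz)/M^2>0$, so $j$ decreases. The conserved quantity $4\omega(M-\omega J)=2z-jz^2$ equals $j_B$, whereas $2x-jx^2=j$. As $2z-jz^2$ increases on $[0,1]$, we have $\Omega>\omega$ precisely while $j>j_B$. Hence \eqref{channels} holds all the way to $B$.

Now write $D(a,b)=g(a^2)+g(b^2)-2g(ab)$ with $g(z)=-\ln(1+\sqrt{1-z})$. From $2zg'(z)=(1-z)^{-1/2}-1$ we obtain
\beq\label{kernel}
D(a,b)=\frac14\int_a^b\!\!\int_a^b\frac{\dd j\,\dd j'}{(1-jj')^{3/2}}\,.
\eeq
Thus $D$ grows when the interval is enlarged, and the total cost strictly decreases when an interval is subdivided. For a short step $D\simeq\dd\ell^2$, where
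\beq\label{ell}
\dd\ell=\frac{\dd j}{2(1-j^2)^{3/4}}\,,\qquad \ell(x)=\int_0^x\frac{\dd\xi}{\sqrt{1-\xi^4}}\,.
\eeq
The quantity $\sqrt{2S}\,\ell$ is the Ruppeiner length of an isentrope. We set $\ell_i=\ell(x_i)$. At extremality the length is finite, $\ell_*=\Gamma(1/4)^2/(4\sqrt{2\pi})\simeq1.3110$.

\subsection{Optimal process with $N$ frequencies}

Define
\beq\label{En}
E_n=\min_{0=a_0\le\dots\le a_n=j_i}\ \sum_{k=1}^nD(a_{k-1},a_k)\,.
\eeq
The minimum exists by compactness. By the subdivision property, its points are distinct and $E_{n+1}<E_n$. We claim that \emph{the maximum work over all $N$-frequency processes is}
\beq\label{WN}
W_N=M_i-\Mirr\,e^{E_{N+1}/2}\,.
\eeq

This value is attained by descending through the minimizing spins $a_{N+1},\dots,a_0$ with the channels \eqref{omegastep}. Only $N$ of them have positive velocity. The last has $\omega=0$, changes no mass and leaves a Schwarzschild hole with $M_f=\sqrt{S_f}/2$.

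Conversely, take any $N$-frequency process. If $\Omega$ ever vanishes, stop at the first such time, since the area law forbids a smaller mass afterwards. If it never does, append a channel with $\omega=0$ that removes $J$ at constant mass. We may thus assume that $\Omega$ first vanishes at the end, and we must show $\ln(S_f/S_i)\ge E_{N+1}$.

Let $\mu_1>\dots>\mu_m$, with $m\le N$, be the channel velocities in $(0,\Omega_i)$. Put $\mu_0=\Omega_i$ and $\mu_{m+1}=0$. Let $t_k$ be the first time at which $\Omega=\mu_k$, and $t_k'$ the last time before $t_k$ at which $\Omega=\mu_{k-1}$. Then $t_{k-1}\le t_k'<t_k$, and $\mu_k<\Omega<\mu_{k-1}$ on $(t_k',t_k)$. During this interval each channel has either $\omega_\alpha\ge\mu_{k-1}$ and $K_\alpha\ge0$, or $\omega_\alpha\le\mu_k$ and $K_\alpha\le0$. Therefore
\[
\frac{\dd}{\dd t}(M-\mu_kJ)=\sum_\alpha(\omega_\alpha-\mu_k)K_\alpha\ge0\,,
\]
and \eqref{step} applies to the states at $t_k'$ and $t_k$.

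The states at $t_{k-1}$ and $t_k'$ have the same $\Omega$, and the second has no less entropy. By \eqref{ids}, $j(t_k')\ge j(t_{k-1})$. Let $c_k=\min_{l\le k}j(t_l)$, so that $c_0=j_i$ and $c_{m+1}=0$. Whenever $c_k<c_{k-1}$, the interval $[c_k,c_{k-1}]$ lies in $[j(t_k),j(t_k')]$. Adding the contributions,
\[
\ln\frac{S_f}{S_i}\ge\sum_{k=1}^{m+1}D(c_k,c_{k-1})\ge E_{m+1}\ge E_{N+1}\,.
\]
This proves \eqref{WN}. Equality requires $m=N$, a minimizing partition, equality in each step, and constant entropy between steps. The partition then fixes all $N$ positive velocities.

\subsection{A horse-carrot theorem for every $N$}

We next find the minimizing partition. Since $a\,\partial_aD(a,b)=(1-a^2)^{-1/2}-(1-ab)^{-1/2}$, its interior points obey
\beq\label{EL}
\frac{2}{\sqrt{1-a_k^2}}=\frac1{\sqrt{1-a_{k-1}a_k}}+\frac1{\sqrt{1-a_ka_{k+1}}}\,.
\eeq
Introduce the relativistic differences
\[
b_k=\frac{a_k-a_{k-1}}{1-a_ka_{k-1}}\,,\qquad 0<b_k\le a_k\le1\,.
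\]
Then \eqref{EL} reads $\sqrt{1-a_kb_k}+\sqrt{1+a_kb_{k+1}}=2$. With $r_k=\sqrt{1-a_kb_k}$, this is the recursion
\beq\label{rec}
b_{k+1}=b_k\,\frac{3-r_k}{1+r_k}\,,\qquad a_{k+1}=\frac{a_k+b_{k+1}}{1+a_kb_{k+1}}\,,
\eeq
starting from $b_1=a_1$. Increasing $a_1$ strictly increases every subsequent $b_k$ and $a_k$. Only one solution can therefore reach $a_n=j_i$, and \emph{the optimal partition is unique}.

The minimum satisfies, \emph{for all $n\ge1$ and all $0<j_i\le1$},
\beq\label{HC}
\frac{\ell_i^2}{n+2}\le E_n\le\frac{\ell_i^2}{n}\,.
\eeq
For $j_i=1$ the upper bound improves to $\ell_*^2/(n+\sqrt2)$.

To prove this, put $j=\tanh\beta$, so that $\dd\ell=w\,\dd\beta$ with $w=\frac12\cosh^{-1/2}\beta$. For an interval of length $\Delta\ell$, Eq.~\eqref{kernel} becomes
\beq\label{R}
D=\frac{\Delta\ell^2}{R}\,,\qquad\frac1R=\big\langle\cosh^{-3/2}(\beta-\beta')\big\rangle\,.
\eeq
The average is over two independent points of the interval, each uniform in $\ell$. Clearly $R\ge1$, and steps of equal length give the upper bound. For the optimal partition, the Cauchy--Schwarz inequality gives $\ell_i^2\le E_n\sum_kR_k$. It remains to show that $\sum_kR_k\le n+2$, which follows from three estimates.

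\emph{(i) Every interval has $R<5/2$.} Regard $w$ as a function of $\ell\in[0,\ell_*]$. It is nonnegative, and it is concave because $\dd w/\dd\ell=-j/2$. Parametrize the interval by $\ell=\ell_1+p\,\Delta\ell$ with $p\in[0,1]$, and let $\lambda=\Delta\ell/\ell_*$. Then $\ell=\lambda p\ell_*+(1-\lambda)\ell'$ for some $\ell'\in[0,\ell_*]$, so $w(\ell)\ge\lambda w(p\ell_*)$. Hence
\[
\frac{\dd\beta}{\dd p}=\frac{\Delta\ell}{w(\ell)}\le\frac{\ell_*}{w(p\ell_*)}\,.
\]
The right side is the value for the full interval $0\le j\le1$. All separations $|\beta-\beta'|$ are thus largest for the full interval, and $R\le\ell_*^2/D(0,1)=\ell_*^2/\ln2<5/2$.

\emph{(ii) For $k\le n-1$ one has $R_k\le1+b_k^2/4$.} First, $b_k\le3/4$. Otherwise $a_k\ge b_k$ gives $r_k<2/3$, and \eqref{rec} gives $b_{k+1}>21/20$, which is impossible. The width in $\beta$ is therefore $\delta={\rm artanh}\,b_k\le\frac12\ln7<1$. Jensen's inequality and $\ln\cosh z\le z^2/2$ yield $R_k\le\exp(\frac32{\rm Var}\,\beta)$.

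Let $\bar\beta$ be the midpoint. The variable $z=|\beta-\bar\beta|\in[0,\delta/2]$ has density proportional to $\tilde w(z)=w(\bar\beta+z)+w(\bar\beta-z)$. As a function of $\beta$, $w$ obeys $w''\le w/4$. So $\tilde w''\le\tilde w/4$ and $\tilde w'(0)=0$, which makes $\tilde w/\cosh(z/2)$ nonincreasing. By Chebyshev's integral inequality,
\[
{\rm Var}\,\beta\le\frac{\int_0^{\delta/2}z^2\cosh(z/2)\,\dd z}{\int_0^{\delta/2}\cosh(z/2)\,\dd z}\le\frac{\delta^2}{12}\cosh\frac\delta4\le\frac{\delta^2}{11}\,.
\]
Finally, $(e^{3\delta^2/22}-1)/\tanh^2\delta$ increases with $\delta$, and at $\delta=\frac12\ln7$ it is $0.245<1/4$.

\emph{(iii) One has $\sum_{k=1}^{n-1}b_k^2\le2$.} By \eqref{rec}, $b_{k+1}-b_k=2a_kb_k^2/(1+r_k)^2\ge a_kb_k^2/2$. Consequently
\begin{align*}
a_kb_{k+1}-a_{k-1}b_k&=a_k(b_{k+1}-b_k)+(a_k-a_{k-1})b_k\\
&\ge b_k^2\big(\tfrac12a_k^2+1-a_ka_{k-1}\big)\ge\tfrac12b_k^2\,.
\end{align*}
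The left side telescopes to $a_{n-1}b_n\le1$.

Together these give $\sum_kR_k\le(n-1)+\frac12+\frac52=n+2$, and \eqref{HC} follows.

For the extremal improvement, note that $w\le(\ell_*-\ell)/2$. On an interval ending at $j=1$ this gives $\dd\beta/\dd p\ge2/(1-p)$, so $|\beta-\beta'|\ge2|\ln[(1-p)/(1-p')]|$. Inserting this in \eqref{R},
\[
\frac1R\le\int_0^1\Big(\frac{2z^2}{1+z^4}\Big)^{3/2}\dd z=\sqrt2-1\,.
\]
Give that interval the length $(1+\sqrt2)\ell_*/(n+\sqrt2)$, and divide the rest equally. The total cost is then at most $\ell_*^2/(n+\sqrt2)$.

\subsection{Optimal process in finite time}

We turn to the constraint \eqref{friction}. Let $\sigma=\ln S$, and let a prime denote differentiation with respect to $t/2\epsilon\in[0,\theta]$. The constraint becomes
\beq\label{cone}
(x'+x\sigma')^2\le(1-x^4)\,\sigma'\,.
\eeq
As before we may stop the process when $x$ first vanishes, and so take $0\le x\le1$.

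We use the verification-function method of optimal control. For $h>0$ define
\beq
P=\sqrt{1-x^4+h^2x^2}\,,\qquad G=\frac{2h}{P+hx}\,.
\eeq
These satisfy $G^2(1-x^4)=4h^2(1-xG)\ge0$. From \eqref{cone},
\begin{align}
-Gx'&\le xG\sigma'+2h\sqrt{(1-xG)\sigma'}\nonumber\\
&\le\sigma'+h^2\,.\label{calib}
\end{align}
Every finite-time process therefore obeys, for every $h>0$,
\beq\label{master}
\ln\frac{S_f}{S_i}\ge\int_{x_f}^{x_i}G\,\dd x-h^2\theta\,.
\eeq
Both inequalities in \eqref{calib} are equalities along the curve
\beq\label{protocol}
\frac{\dd\sigma}{\dd x}=-\frac hP\,,\qquad\frac1{2\epsilon}\frac{\dd t}{\dd x}=-\frac{1-x^4}{hP(P+hx)^2}\,.
\eeq
This curve saturates \eqref{cone}, and it is an admissible process even for $x_i=1$. It reaches $x_f$ in the scaled time
\beq\label{Theta}
\Theta(h,x_f)=\int_{x_f}^{x_i}\frac{(1-x^4)\,\dd x}{hP(P+hx)^2}\,.
\eeq

For a complete spin-down, $x_f=0$, the function $\Theta(h,0)$ decreases continuously from $\infty$ to $0$ as $h$ runs over $(0,\infty)$. \emph{The least value of $\ln(S_f/S_i)$ is therefore}
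\beq\label{Etheta}
\mathcal E_\theta(x_i)=h\int_0^{x_i}\frac{\dd x}{P}\,,\qquad\text{with }\ \Theta(h,0)=\theta\,.
\eeq
As $\theta\to\infty$, dominated convergence gives $h\theta\to\ell_i$ and $\mathcal E_\theta\sim\ell_i^2/\theta$. This agrees with \eqref{HC} under the correspondence $n\leftrightarrow\tau/2\epsilon$.

\section{Maximum work and efficiencies}\label{sec:work}

Consider first a hole without a heat reservoir. Combining \eqref{WN} and \eqref{HC},
\beq\label{WNclosed}
W_N=M_i-\Mirr\exp\frac{\ell_i^2}{2(N+\nu)}\,,\qquad1\le\nu\le3\,.
\eeq
Here $\nu$ depends on $N$ and $j_i$, and $\nu\ge1+\sqrt2$ at extremality. The energy and exergy efficiencies are $\eta_1=W/M_i$ and $\eta_2=W/(M_i-\Mirr)$. For an extremal hole, evaluating \eqref{rec} for $N=1,2$ and \eqref{WNclosed} for larger $N$ gives
\begin{align*}
N&=1:&\eta_1&\simeq9.73\%\,,&\eta_2&\simeq33\%\,,\\
N&=2:&\eta_1&\simeq14.6\%\,,&\eta_2&\simeq50\%\,,\\
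N&=10:&24.2\%<\eta_1&<24.5\%\,,&\eta_2&\approx83\%\,,\\
N&=100:&\eta_1&\simeq28.7\%\,,&\eta_2&\simeq98\%\,.
\end{align*}
The case $N=1$ ends at $j\simeq0.728$ with $M_i\omega\simeq0.239$, as found in \cite{Heller,HRS}. For $N=2$ the spin goes through $0.901$ to $0.570$, with $M_i\omega\simeq0.343$ and $0.183$. Optimizing the two stages one after the other, as in \cite{Heller}, gives only about $13\%$.

When the duration is fixed, the final spin must also be optimized. By \eqref{eos} and \eqref{master},
\[
2\ln\frac{M_f}{\Mirr}\ge\ln(1+x_f^2)+\int_{x_f}^{x_i}G\,\dd x-h^2\theta\,.
\]
The derivative of the right side with respect to $x_f$ is $2x/(1+x^2)-G$, evaluated at $x_f$. It has the sign of $x^2P^2-h^2=(x^2-h^2)(1-x^4)$. For $h\le x_i$ the minimum is therefore at $x_f=h$. Now $\Theta(h,h)$ decreases continuously from $\infty$ to $0$ on $(0,x_i]$, so exactly one $h$ solves $\Theta(h,h)=\theta$. For this $h$, the process \eqref{protocol} saturates every inequality used. \emph{The maximum work in time $\tau$ is thus}
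\beq\label{Wtau}
W(\tau)=M_i-\Mirr\sqrt{1+h^2}\,\exp\Big(\frac h2\int_h^{x_i}\frac{\dd x}{P}\Big)\,,
\eeq
\emph{with $\tau=2\epsilon\,\Theta(h,h)$}. No relation between $\tau$ and $\epsilon$ has been assumed.

The required angular velocity $\omega=\dot M/\dot J$ follows from \eqref{protocol}:
\beq\label{omegaopt}
\frac\omega\Omega=1-\frac{h\,(P+hx)}{2x(1+x^2)}\,.
\eeq
At the final point $x=h$ we have $P=1$, and hence $\omega=\Omega/2$ whatever the duration. The familiar condition for maximum Blandford--Znajek power \cite{MT} is thus the terminal condition of the optimal protocol. For long durations the protocol starts close to corotation, and the loss relative to the reversible work is asymptotic to $\Mirr\ell_i^2\,\epsilon/\tau$.

Finally, we add the reservoir of \cite{BGL}, at temperature $T_0$, and prescribe a final Schwarzschild state with entropy $S_f$. An engine draws entropy from the reservoir at a rate $q(t)\ge0$ and passes it to the hole, storing none. We allow any law of heat transfer. The entropy production rate $\dot\Sigma=\dot S-q\ge0$ includes the friction, so \eqref{friction} becomes
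\beq\label{friction2}
\Big(S-\frac{16J^4}{S^3}\Big)\dot\Sigma\ge8\epsilon\,\dot J^2\,.
\eeq
With $\Sigma$ the total entropy produced, the energy balance is
\beq\label{balance}
W=M_i-M_f+T_0(S_f-S_i)-T_0\Sigma\,.
\eeq

Define $\tilde S(t)=S(t)+\int_t^\tau q\,\dd t$. Then $\tilde S\ge S$ and $\dot{\tilde S}=\dot\Sigma$. The bracket in \eqref{friction2} increases with $S$, so $(\tilde S,J)$ is a process obeying \eqref{friction}. It runs from $(S_f-\Sigma,J_i)$ to $(S_f,0)$, and \eqref{Etheta} applies to it. Let $S_*$ be the largest $S\in[S_i,S_f]$ such that
\beq
S\,\exp\mathcal E_\theta(2J_i/S)\le S_f\,.
\eeq
If there is none, the final state cannot be reached in time $\tau$. Otherwise $S_f-\Sigma\le S_*$, and
\beq\label{Wres}
W\le M_i-M_f+T_0\,(S_*-S_i)\,.
\eeq
\emph{This bound is sharp} in the limit of ideal heat transfer. One first raises the entropy reversibly to $S_*$ at fixed $J$, in negligible time. One then follows \eqref{protocol} down to $x=0$, which by continuity of $\mathcal E_\theta$ ends exactly at $S_f$.

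There is also an explicit version. Replace $S$ by $S_f$ in \eqref{friction2} and put $\xi=2J/S_f$. This gives $\dot\Sigma\ge2\epsilon S_f[\dd\ell(\xi)/\dd t]^2$, and by the Cauchy--Schwarz inequality
\beq\label{Sigma}
\Sigma\ge2S_f\,\ell(2J_i/S_f)^2\,\frac\epsilon\tau\,.
\eeq
Since $\mathcal E_\theta\sim\ell^2/\theta$, this is asymptotically exact for $\tau\gg\epsilon$.

For the end points of \cite{BGL}, $J_i=M_i^2$ and $S_f=(1+\sqrt2)^2M_i^2$. The lost work is then at least $1.376\,T_0M_i^2\,\epsilon/\tau$, whereas \eqref{BGLwork} gives $0.828\,M_i\,\epsilon/\tau$. The two scale differently because $L_U$ prices the entropy produced at the temperature of the hole, while \eqref{balance} prices it at $T_0$. For a solar-mass hole in the microwave background, $T_0M_i\sim10^6$, so the loss is about a million times larger than \eqref{BGLwork} indicates. The reversible work is less than $(1+2\sqrt2)T_0M_i^2$. Whenever it is positive, the fraction of it that can be obtained therefore satisfies
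\beq
\eta_2\le1-0.359\,\frac\epsilon\tau\,.
\eeq
In contrast with the conclusion of \cite{BGL}, $\eta_2$ does not approach unity at large mass.

\section{Discussion}\label{sec:disc}

We have found optimal Penrose processes under three restrictions: a limited number of frequencies, a limited time, and a limited time with a heat reservoir. In each case the bound comes with a protocol that attains it, the last one in the limit of ideal heat transfer. The geometric picture of \cite{BGL} survives in a modified form. The relevant length is the Ruppeiner length of an isentrope, where the metric is positive, and not the length of a geodesic of the full Lorentzian metric. By \eqref{HC}, this length determines the minimum dissipation to within two steps, for every number of steps and up to extremality.

The bound \eqref{WN} contains no kinetic parameter. It applies to any collection of superradiant modes of fixed frequency, whatever their spins, growth rates and order of appearance. It also quantifies how slowly the reversible limit is approached: for an extremal hole, $N$ frequencies lose at least $0.607\,M_i/(N+3)$. Equation~\eqref{Wtau} plays for spin extraction the role of the Curzon--Ahlborn result for heat engines \cite{CA}.

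Our statements are exact within the description of the hole by a sequence of Kerr states. They are not statements about general solutions of the Einstein equations. The self-gravity of a boson cloud and the drift of its frequency lie outside this description. For one mode, the nonlinear solutions of \cite{HRS} raise $9.73\%$ to between $9.9\%$ and $10.4\%$. The relaxation time $\epsilon$ is a property of the coupling and must be supplied by a model of it. A realistic thermal resistance would lower the work below \eqref{Wres}. Including that resistance, and extending the exact step formula \eqref{step} to charged holes, remain open problems.

\end{document}
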